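\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for one-bit compression]{Sharp Distortion Thresholds for Unconstrained One-bit Data Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Data in $\R^n$ are encoded by their cell in a stationary and isotropic Poisson hyperplane tessellation of intensity $\gamma_n$. Baccelli and O'Reilly confined the largest reconstruction error for a typical data point to a window whose ends differ by a factor of about $25$. We close this window. The error is asymptotic to $x_*\sqrt{\pi/2}\,n^{3/2}/\gamma_n$, where $x_*$ is given by a variational formula and $1.404<x_*<1.491$. We also find the exact volume threshold, the exact threshold for Poisson data to be identified by their code, and the exact distortion below that threshold. The proofs transfer the recent free energy formula for the spherical perceptron to the zero cell.
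\end{abstract}
\maketitle

\section{Introduction and Motivations}

A one-bit measurement of a signal in $\R^n$ records only its side with respect to a hyperplane. A family of such measurements cuts space into convex cells, and the decoder learns the cell and nothing more. Baccelli and O'Reilly \cite{BO} proposed drawing the hyperplanes from a stationary and isotropic Poisson process of intensity $\gamma_n$, so that no bound on the signal is needed. The signals confused with a typical one then form the zero cell $Z_{0,n}$. The worst error of a decoder consistent with the measurements is
\[R_M(Z_{0,n})=\max\{|x|:x\in Z_{0,n}\}.\]

The natural unit for this error is $\ell_n\sim\sqrt{\pi/2}\,n^{3/2}/\gamma_n$. The main theorem of \cite{BO} (Theorem 3.1 and its proof) shows, by counting vertices in expectation, that $R_M(Z_{0,n})/\ell_n$ lies asymptotically between the two roots $x_\ell\approx0.134$ and $x_u\approx3.355$ of $\pi xe^{1-x}=1$. O'Reilly \cite{OR} obtained a similar window for a uniform point of the recentered cell. We know of no later work that narrows $[x_\ell,x_u]$ or shows that a limit exists.

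The first criterion studied here is this worst error. We prove that $R_M(Z_{0,n})/\ell_n$ converges in probability, exponentially fast, to the constant $x_*$ defined in \eqref{e:xstar}, and that
\[1.404<x_*<1.491.\]
The two thresholds of \cite{BO} are thus replaced by a single one. The upper estimate is small enough to show that isotropic hyperplanes have a smaller worst error than axis-parallel Poisson hyperplanes, which the earlier bounds could not decide.

The second criterion is the volume of the cell. When $\gamma_n\sim\rho n$, the expected volume passes from large to small at $\rho=\pi/\sqrt e\approx1.905$ \cite{BO}. We show that the volume itself does so earlier, at an explicit value close to $1.388$.

The third criterion concerns Poisson data. We find the exact intensity below which the typical data point shares its code with other data, which answers the question in \cite[Remark 3.1]{BO}. Below that intensity we determine the distance to the farthest such point, for which \cite[Theorem 3.2]{BO} gives bounds.

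The limit theorems rest on one recent result, the free energy formula for the spherical perceptron, quoted as Theorem \ref{t:perc}. That formula concerns linearly many constraints, each of which may be violated at a finite price. The zero cell has infinitely many hard constraints, and their margins are not bounded away from zero. Lemmas \ref{l:soft} and \ref{l:cover} bridge this difference. Since the formula comes from 2026 preprints, Subsection \ref{s:indep} also proves the window $[1.404,1.5]$ without it.

Section \ref{s:red} treats data lying in a subspace. Consequences and related work are discussed in Section \ref{s:comments}.

\section{Preliminaries and Notation}

We write $B_n(r)$ for the centered ball of radius $r$, $V_n$ for volume, $\kappa_n=V_n(B_n(1))$, and $\sigma$ for the uniform probability measure on $S^{n-1}$. Stirling's formula gives $\kappa_n^{1/n}\sim\sqrt{2\pi e/n}$ and $n\kappa_n/\kappa_{n-1}\sim\sqrt{2\pi n}$. The letter $\xi$ denotes a standard normal variable, with density $\varphi$ and distribution function $\Phi$. The process $W$ is a standard Brownian motion with filtration $(\mathcal F_s)$.

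A sequence of events holds \emph{with overwhelming probability} (w.o.p.) if, for some $c>0$, it fails with probability at most $e^{-cn}$ for all large $n$. We say that $U_n\to u$ \emph{exponentially} if $|U_n-u|\le\eps$ w.o.p.\ for each $\eps>0$.

\subsection{The zero cell}

At intensity $\gamma_n$, the mean number of hyperplanes meeting a segment of unit length is $c_n=2\gamma_n\kappa_{n-1}/(n\kappa_n)$; see \cite[Section 3.2]{BO}. Put
\[\ell_n=\frac n{c_n}\sim\sqrt{\frac\pi2}\,\frac{n^{3/2}}{\gamma_n},\qquad K_n=\ell_n^{-1}Z_{0,n},\qquad \mu(dt)=\sqrt{2\pi}\,dt\ \text{ on }(0,\infty).\]
Let $t_1<t_2<\cdots$ be a Poisson process of intensity $n\mu$, and let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\R^n$. By the mapping theorem, the hyperplanes $\{y:\ip{g_i}y=t_i\}$ form a Poisson process with uniform directions and with distances of constant intensity. This process is stationary and isotropic. The mean number of its hyperplanes meeting $[0,y]$ is $\sqrt{2\pi}\,n\,\E\ip{g_1}y_+=n|y|$. We may therefore take
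\begin{equation}\label{e:K}
K_n=\{y\in\R^n:\ip{g_i}y\le t_i\text{ for all }i\}.
\end{equation}

For $f\ge0$ and $q>0$, Fubini's theorem gives
\begin{equation}\label{e:fub}
\int\E f(\sqrt q\,\xi-t)\,\mu(dt)=\sqrt{2\pi}\int_\R f(z)\Phi(-z/\sqrt q)\,dz.
\end{equation}
In particular $\int\E(\xi-t)_+^2\,\mu(dt)=2/3$. Suppose next that $f\ge0$ and that $\int\E(e^{\theta f(t,\xi)}-1)\,\mu(dt)<\infty$ for some $\theta>0$. For independent copies $\xi_i$ of $\xi$ and any $\eps>0$, the exponential formula for Poisson processes and Chernoff's bound give
\begin{equation}\label{e:poi}
\sum_if(t_i,\xi_i)\le n\Big(\int\E f(t,\xi)\,\mu(dt)+\eps\Big)\qquad\text{w.o.p.}
\end{equation}

\subsection{Gaussian inequalities}

A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $x$ with probability at most $e^{-x^2/2}$, and the same bound holds for the lower tail.

We also use Gordon's inequality \cite{Gordon}. Let $G\in\R^{M\times n}$, $g\in\R^n$ and $g'\in\R^M$ have independent standard normal entries. Let $\nu$ and $u$ range over compact subsets of $S^{M-1}$ and $S^{n-1}$, and let $\psi$ be continuous. Then
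\begin{equation}\label{e:gordon}
\E\min_\nu\max_u\{\ip\nu{Gu}+\psi(\nu,u)\}\ge\E\min_\nu\max_u\{\ip\nu{g'}+\ip gu+\psi(\nu,u)\}.
\end{equation}
By transposition, the same holds for $\min_u\max_\nu$. We write $S^{M-1}_+$ for the set of unit vectors with nonnegative entries.

\subsection{The spherical perceptron}

Let $\M$ be the set of nondecreasing step functions $m:[0,1)\to[0,\infty)$. Let $\U\subset\M$ consist of those whose last value is $1$. Define
\[D_m(s)=\int_s^1m,\qquad S(m)=\frac12\int_0^1\Big(\frac1{D_m(s)}-\frac1{1-s}\Big)ds\quad(m\in\U).\]
Suppose $m=m_j$ on $[q_{j-1},q_j)$, where $0=q_0<\dots<q_k=1$. Given a loss $L:\R\to[0,\infty]$, set $f_k=L$ and
\[f_{j-1}(z)=-\frac1{m_j}\ln\E\exp\big(-m_jf_j(z+\sqrt{q_j-q_{j-1}}\,\xi)\big),\qquad C_m(L,t)=f_0(-t).\]
A step with $m_j=0$ is a plain expectation. The value $C_m(L,t)$ increases with $L$ and is continuous along increasing sequences of losses. It satisfies $C_m(L,t)\le\E L(\xi-t)$ and $C_m(\beta L,t)=\beta C_{\beta m}(L,t)$. For bounded Lipschitz $L$ it has the standard control representation
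\begin{equation}\label{e:control}
C_m(L,t)=\inf_v\E\Big[L\Big(W_1-t-\int_0^1m(s)v_s\,ds\Big)+\frac12\int_0^1m(s)v_s^2\,ds\Big],
\end{equation}
where $v$ ranges over progressively measurable processes. For smooth losses this follows from It\^o's formula (see \cite{AC} and \cite[Section 3]{OA}), and both sides are continuous in $L$ for the uniform norm.

\begin{theorem}[\cite{FS,OA}]\label{t:perc}
Let $L\ge0$ be bounded and Lipschitz, and let $a>0$. Let $\tau_1,\tau_2,\dots$ be bounded i.i.d.\ real random variables, independent of the $g_i$. Then
\begin{multline*}
\lim_{n\to\infty}\frac1n\E\ln\int_{S^{n-1}}\exp\Big(-\sum_{i\le an}L(\ip{g_i}u-\tau_i)\Big)\sigma(du)\\
=\inf_{m\in\U}\{S(m)-a\,\E C_m(L,\tau_1)\}.
\end{multline*}
\end{theorem}

For constant $\tau_i$ this is the main theorem of \cite{OA}, and we have written the formula in the normalization of that paper. The case of i.i.d.\ random losses is due to Fu and Sohn \cite{FS}. For the scope of their theorem we rely on the account in \cite[Section 1.2]{CM}: the losses are independent of the $g_i$, share a Lipschitz bound, and are integrable at the origin. All three conditions hold here.

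In \cite{OA} the infimum runs over all nondecreasing $m:[0,1]\to[0,1]$, with $C_m$ defined by \eqref{e:control}. This gives the same value. Indeed, such an $m$ is approximated from above in $L^1$ by functions $m'\in\U$. Then $S(m')\le S(m)$, and using the same control for $m$ and $m'$ shows that $C_m\le C_{m'}+\frac12\mathrm{Lip}(L)^2\int(m'-m)$.

We apply the theorem to $L^b(z)=b\min(z_+^2,1)$. For $r,b,T>0$ put
\[p(r,b,T)=\inf_{m\in\U}\Big\{S(m)-r\int_0^TC_m(L^b,t)\,\mu(dt)\Big\}.\]
The points $t_i/r$ in $(0,T]$ are a Poisson number, of mean $rn\mu((0,T])$, of independent uniform variables. Adding, deleting or resampling one constraint changes the logarithm of the integral by at most $b$. Poisson tail bounds and the bounded differences inequality therefore give
\begin{equation}\label{e:free}
\frac1n\ln\int\exp\Big(-\sum_{t_i\le rT}L^b(\ip{g_i}u-t_i/r)\Big)\sigma(du)\to p(r,b,T)\quad\text{exponentially.}
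\end{equation}

\section{Results}

Let $L_\beta(z)=\beta z_+^2/2$, and let $L_\infty$ equal $0$ on $(-\infty,0]$ and $\infty$ elsewhere. For $m\in\M$ put
\[A_\beta(m)=\int C_m(L_\beta,t)\,\mu(dt),\qquad S_0(m)=\frac12\int_0^1\frac{ds}{1+D_m(s)}.\]
Note that $0<A_1(m)\le1/3$. All the results are expressed through
\begin{equation}\label{e:xstar}
x_*=\inf_{m\in\M}\frac{S_0(m)}{A_1(m)},\qquad\qquad\Sigma(r)=\inf_{m\in\U}\{S(m)-rA_\infty(m)\}.
\end{equation}
The function $\Sigma:(0,\infty)\to[-\infty,0]$ is concave. By monotone convergence,
\begin{equation}\label{e:infp}
\Sigma(r)=\inf_{b,T}p(r,b,T).
\end{equation}

\subsection{The critical constant}

The choice $m=0$ shows that $x_*\le3/2$. This is close to the truth, but it is not exact.

\begin{prop}\label{p:num}
$1.404<x_*<1.491$.
\end{prop}

The lower bound must hold for every $m$, and it comes from the following lemma. Martingale controls of this kind are familiar from the analysis of message passing algorithms \cite{ES,MZ}.

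\begin{lemma}\label{l:mart}
Let $(Y^t_s)_{0\le s\le1}$, $t>0$, be a measurable family of square integrable $(\mathcal F_s)$-martingales with $Y_1^t\ge W_1-t$. Suppose that $\Psi(s)=\int\E(Y_s^t)^2\mu(dt)$ is finite, and give the measure $d\Psi$ an atom $\Psi(0)$ at $0$. Then for $m\in\M$ and $0<\beta\le\infty$,
\[A_\beta(m)\le\frac12\int_{[0,1]}\frac{d\Psi(s)}{\beta^{-1}+D_m(s)}.\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume $\beta<\infty$. Fix $t$, let $D=\beta^{-1}+D_m$, and use the control $v_s=Y_0/D(0)+\int_0^sdY/D$. Integration by parts gives $\int_0^1mv\,ds=Y_1-v_1/\beta$, so $W_1-t-\int_0^1mv\,ds\le v_1/\beta$. Apply \eqref{e:control} to $\min(L_\beta,k)$ and let $k\to\infty$. With a second integration by parts,
\[2C_m(L_\beta,t)\le D(1)\E v_1^2+\int_0^1m\,\E v_s^2\,ds=D(0)v_0^2+\int_0^1D\,d\E v_s^2.\]
The right side equals $Y_0^2/D(0)+\int_0^1D^{-1}d\E Y_s^2$. Now integrate in $t$.
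\end{proof}

\begin{proof}[Proof of Proposition \ref{p:num}]
\emph{Lower bound.} Let $c=3/5$. Put $F(z)=z$ for $z\ge c$ and $F(z)=ce^{z/c-1}$ for $z<c$, so that $F(z)\ge z$ everywhere. Write $Q(z)=\sqrt{2\pi}\,\Phi(-z)$ and
\[H=\int_{-\infty}^ce^{2z/c-2}Q(z)\,dz=\frac c2\big(Q(c)+e^{32/9}Q(41/15)\big).\]
By \eqref{e:fub} and integration by parts,
\begin{align*}
J_0&:=\int\E F(\xi-t)^2\mu(dt)=c^2H+\tfrac13\big((c^2+2)e^{-c^2/2}-c^3Q(c)\big),\\
J_1&:=\int\E F'(\xi-t)^2\mu(dt)=H+e^{-c^2/2}-cQ(c).
\end{align*}
Here $e^{-c^2/2}\approx0.83527$, $Q(c)\approx0.68745$ and $e^{32/9}Q(41/15)\approx0.27508$. Hence $J_0\approx0.71154$ and $J_1\approx0.71156$, and so
\begin{equation}\label{e:J}
\max(J_0,J_1)<0.712.
\end{equation}
Take $Y_s^t=\E[F(W_1-t)\mid\mathcal F_s]$, so that $dY_s^t=\E[F'(W_1-t)\mid\mathcal F_s]\,dW_s$. The measure $d\Psi$ has total mass $J_0$, and on $(0,1]$ it has density at most $J_1$. Since $1/(1+D_m)$ is positive and nondecreasing, Lemma \ref{l:mart} gives $A_1(m)\le0.712\,S_0(m)$ for every $m$. Thus $x_*\ge1/0.712>1.404$.

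\emph{Upper bound.} Take $m=15\cdot\mathbf 1_{[4/5,1)}$. Then $S_0(m)=\frac1{10}+\frac{\ln2}{15}<0.14622$. By \eqref{e:fub},
\[A_1(m)=\frac{\sqrt{2\pi/5}}{15}\int_\R\Lambda(x)\Phi(-x/2)\,dx,\]
where
\[e^{-\Lambda(x)}=\E e^{-\frac32(x+\xi)_+^2}=\Phi(-x)+\tfrac12e^{-3x^2/8}\Phi(x/2).\]
For $x\ge0$ put $\Lambda_1(x)=\Lambda(-x)$ and $\Lambda_2(x)=\frac38x^2+\ln2-\Lambda(x)$. The last integral equals
\[\sqrt{2/\pi}\,(1+\ln2)+\int_0^\infty\Lambda_1(x)\Phi(x/2)\,dx-\int_0^\infty\Lambda_2(x)\Phi(-x/2)\,dx.\]
Both $\Lambda_1$ and $\Lambda_2$ are positive, decreasing and convex. Convexity of $\Lambda_1$ is Pr\'ekopa's theorem. For $\Lambda_2$, completing the square gives $\Lambda_2(x)=\ln\E\exp(\frac32(x/4+\xi/2)_-^2)$, from which all three properties follow. The closed form of $\Lambda$ gives these values.
\[\begin{array}{l|ccccccc}
j&0&1&2&3&4&5&6\\\hline
\Lambda_1(j/2+0.26)\ge&.1971&.0854&.0314&.0096&.0023&&\\
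\Lambda_2(j/2)\le&.4055&.2441&.1425&.0807&.0443&.0235&.0121
\end{array}\]
On $[j/2,(j+1)/2]$, bound the concave function $\Phi(x/2)$ below by its chord. This linear weight has its centroid less than $0.01$ to the right of the midpoint. Jensen's inequality then gives
\[\int_0^\infty\Lambda_1(x)\Phi(x/2)\,dx\ge\sum_{j=0}^4\frac{\Phi(j/4)+\Phi((j+1)/4)}4\,\Lambda_1(j/2+0.26)>0.098.\]
The function $\Lambda_2(x)\Phi(-x/2)$ is convex on $[0,\infty)$, being a product of positive decreasing convex functions. The trapezoid rule with step $1/2$ bounds its integral over $[0,3]$ by $0.13578$. The remainder is at most $\Lambda_2(3)\int_3^\infty\Phi(-x/2)\,dx<0.00072$. Therefore
\[A_1(m)>0.07473\,(1.3509+0.098-0.1365)>0.09807,\]
and $x_*<0.14622/0.09807<1.491$.
\end{proof}

\subsection{Farthest data compressed with the typical data}

The main result is the following.

\begin{theorem}\label{t:main}
For any intensities $\gamma_n>0$,
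\[R_M(Z_{0,n})/\ell_n\to x_*\qquad\text{exponentially.}\]
In particular, let $\gamma_n\sim\rho n^\alpha$, $R>0$ and $\rho_*(R)=x_*\sqrt\pi/(R\sqrt2)$. Then
\[\lim_{n\to\infty}\PP\big(R_M(Z_{0,n})\ge n^{3/2-\alpha}R\big)=\begin{cases}0,&\rho>\rho_*(R),\\1,&\rho<\rho_*(R).\end{cases}\]
\end{theorem}

Three lemmas precede the proof. The first relates the two variational problems in \eqref{e:xstar}.

\begin{lemma}\label{l:var}
If $r>x_*$, then $\Sigma(r)=-\infty$. If $r\le x_*$, then $p(r,b,T)\ge-\frac12\ln(1+2b)$ for all $b$ and $T$.
\end{lemma}

\begin{proof}
Let $r>x_*$ and choose $m\in\M$ with $S_0(m)<rA_1(m)$. For small $\eps$, define $m_\eps\in\U$ by $m_\eps(s)=\eps m((1+\eps)s)$ for $s<1/(1+\eps)$ and $m_\eps(s)=1$ otherwise. A change of variable gives
\[S(m_\eps)=\eps^{-1}S_0(m)-\tfrac12\ln(1+1/\eps).\]
In the recursion for $C_{m_\eps}(L_\infty,t)$, multiply the space variable by $\sqrt{1+\eps}$. The step over the last interval turns $L_\infty$ into $-\ln\Phi(-z/\sqrt\eps)\ge L_{1/\eps}(z)$, and the other steps are those of $\eps m$. Hence $C_{m_\eps}(L_\infty,t)\ge\eps^{-1}C_m(L_1,t\sqrt{1+\eps})$. It follows that
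\[\Sigma(r)\le\eps^{-1}\big(S_0(m)-r(1+\eps)^{-1/2}A_1(m)\big)\to-\infty\qquad(\eps\to0).\]

Now let $r\le x_*$, $m\in\U$ and $\beta=2b$. We have $D_m(s)\le1-s$, and the function $1/x-1/(x+\beta^{-1})$ is decreasing. Therefore
\[S(m)\ge\frac12\int_0^1\Big(\frac1{D_m(s)+\beta^{-1}}-\frac1{1-s+\beta^{-1}}\Big)ds=\beta S_0(\beta m)-\tfrac12\ln(1+\beta).\]
Also $rA_\beta(m)=r\beta A_1(\beta m)\le\beta S_0(\beta m)$ by the definition of $x_*$. Since $L^b\le L_\beta$, the claim follows.
\end{proof}

The next two lemmas concern the convex set of nearly consistent signals,
\[K_n^\delta=\Big\{y\in\R^n:\sum_i(\ip{g_i}y-t_i)_+^2\le\delta^2n\Big\}.\]
A bounded loss does not control this sum directly, because a single constraint can be violated by an amount of order $\sqrt n$. We deal with such violations by deleting the offending constraints and using concentration to put them back.

\begin{lemma}\label{l:soft}
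Let $0<r\le x_*$ and $\delta>0$. There is a real number $p\ge\Sigma(r)$ such that
\[\sigma\{u:ru\in K_n^\delta\}\ge e^{n(p-\delta)}\qquad\text{w.o.p.}\]
\end{lemma}

\begin{proof}
Write $z_i(u)=(\ip{g_i}u-t_i/r)_+$, and fix $\eps\in(0,1)$ with $\max(5r,3)\eps\le\delta$. By \eqref{e:poi} there is $T$ such that, for each fixed unit vector $u$,
\begin{equation}\label{e:far}
\sum_{t_i>rT}z_i(u)^2\le\eps^2n\qquad\text{w.o.p.}
\end{equation}
The probability of this event does not depend on $u$. Let $M=\#\{i:t_i\le rT\}$, so that $M\le2rn\mu((0,T])$ w.o.p. Choose $0<\eta\le\eps^2/2$ so small that, under this bound, at most $e^{\eps^2n/4}$ sets $J\subset\{1,\dots,M\}$ have $|J|\le\eta n$. Call such sets small. Choose $b$ with $b\eta>2+\frac12\ln(1+2b)$, and let $p=p(r,b,T)\le0$. Then $p\ge\Sigma(r)$ by \eqref{e:infp}, and $-b\eta<p-2$ by Lemma \ref{l:var}.

For $0<w<1$, let $\Delta_J(w)$ be the least $d\ge0$ such that
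\[\sigma\Big\{u:\sum_{i\le M,\ i\notin J}z_i(u)^2\le d^2\Big\}\ge w.\]
Given the $t_i$, this is a $1$-Lipschitz function of $(g_1,\dots,g_M)$, since it is a quantile of a family of $1$-Lipschitz functions. We take $w=e^{n(p-2\eps)}$.

By \eqref{e:free}, the integral there is at least $e^{n(p-\eps)}$ w.o.p. The directions with $\sum_{i\le M}\min(z_i^2,1)>\eta n$ contribute at most $e^{n(p-2)}$ to it. The other directions therefore have measure at least $\frac12e^{n(p-\eps)}$. For each of them, the set $J=\{i\le M:z_i(u)>1\}$ is small and $\sum_{i\le M,\,i\notin J}z_i(u)^2\le\eta n$. By the pigeonhole principle, w.o.p.
\begin{equation}\label{e:someJ}
\Delta_J(w)\le\eps\sqrt n\quad\text{for some small }J.
\end{equation}

Now condition on the $t_i$ and fix a small $J$. The set of directions that defines $\Delta_J(w)$ is independent of $(g_i)_{i\in J}$. The average $U$ of $\sum_{i\in J}\ip{g_i}u^2$ over this set thus has mean $|J|$. On at least half of the set the sum is at most $2U$, so $\Delta_\emptyset(w/2)\le\Delta_J(w)+\sqrt{2U}$. Taking expectations,
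\[\E\Delta_\emptyset(w/2)\le\E\Delta_J(w)+\eps\sqrt n.\]
Each of these variables deviates from its mean by more than $\eps\sqrt n$ with probability at most $2e^{-\eps^2n/2}$. A union bound over the small sets, together with \eqref{e:someJ}, gives $\Delta_\emptyset(w/2)\le4\eps\sqrt n$ w.o.p.

So w.o.p.\ the set $\{u:\sum_{i\le M}z_i(u)^2\le16\eps^2n\}$ has measure at least $w/2$. It is independent of the hyperplanes with $t_i>rT$. By Fubini's theorem and Markov's inequality, w.o.p.\ at least half of it satisfies the inequality in \eqref{e:far}. These directions have $ru\in K_n^{5r\eps}\subset K_n^\delta$, and their measure is at least $w/4\ge e^{n(p-\delta)}$.
\end{proof}

The last lemma repairs all nearly consistent signals with few translations, so that little volume is lost. It does not use Theorem \ref{t:perc}.

\begin{lemma}\label{l:cover}
For each $\eps>0$ there is $\delta>0$ such that, w.o.p., $K_n^\delta$ is covered by at most $e^{\eps n}$ sets of the form $(1+\eps)K_n-w$ with $|w|\le\eps$.
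\end{lemma}

\begin{proof}
We first show that w.o.p.\ every sequence $(a_i)$ with $\sum a_i^2\le n/4$ admits a vector $w$ such that
\begin{equation}\label{e:repair}
|w|\le1\qquad\text{and}\qquad\ip{g_i}w\le3t_i-a_i\quad\text{for all }i.
\end{equation}
Let $G$ have rows $g_1,\dots,g_M$, and put
\[\Gamma_M=\min_{\nu\in S^{M-1}_+}\Big\{|G^{\mathsf T}\nu|+3\sum_i\nu_it_i\Big\}.\]
Conditionally on the $t_i$, inequality \eqref{e:gordon} gives
\[\E\Gamma_M\ge\sqrt{n-1}-\Big(\sum_i\E_\xi(\xi-3t_i)_+^2\Big)^{1/2}.\]
The last sum has mean $2n/9$, so by \eqref{e:poi} it is at most $(0.48)^2n$ w.o.p. The variable $\Gamma_M$ is $1$-Lipschitz in $G$ and nonincreasing in $M$. Hence $\inf_M\Gamma_M\ge\sqrt n/2$ w.o.p. On this event the minimax theorem gives, with $\nu$ ranging over probability vectors,
\[\min_{|w|\le1}\max_{i\le M}\{\ip{g_i}w-3t_i+a_i\}=\max_\nu\Big\{\sum_i\nu_i(a_i-3t_i)-|G^{\mathsf T}\nu|\Big\}\le0.\]
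Compactness of the unit ball now yields \eqref{e:repair}.

By \eqref{e:poi} we may also assume $\sum_ie^{-t_i}\le3n$. Let $\eta=\eps/13$, $\delta\le\eta/4$ and $h_i=\eta(t_i+e^{-t_i})$. To each $y\in K_n^\delta$ attach the integers
\[k_i=\big\lfloor(\ip{g_i}y-t_i)_+/h_i\big\rfloor.\]
Then $\ip{g_i}y\le(1+\eta)t_i+b_i$, where $b_i=k_ih_i+\eta e^{-t_i}$. The sequence $(b_i)$ has Euclidean norm at most $(\delta+\sqrt3\,\eta)\sqrt n\le2\eta\sqrt n$. Apply \eqref{e:repair} to $a_i=b_i/(4\eta)$ and multiply by $4\eta$. This produces a vector $w$, depending on $y$ only through $(k_i)$, with $|w|\le4\eta$ and $\ip{g_i}{y+w}\le(1+13\eta)t_i$ for all $i$. That is, $y+w\in(1+\eps)K_n$.

It remains to count the sequences $(k_i)$. We have $\sum k_i^2h_i^2\le\delta^2n$ and $h_i^2\ge\eta^2(1+t_i)/2$, so $\sum k_i(1+t_i)\le2\delta^2n/\eta^2$. For any $\theta\ge1$, the number of such sequences is at most
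\[e^{2\theta\delta^2n/\eta^2}\prod_i\big(1-e^{-\theta(1+t_i)}\big)^{-1}\le\exp\big(n(2\theta\delta^2/\eta^2+6e^{-\theta})\big).\]
Choose $\theta$ large and then $\delta$ small.
\end{proof}

These lemmas describe the volume of the cell at each distance from the origin. Let $\Omega_n(r)=\sigma\{u:ru\in K_n\}$. Since $K_n$ is convex and contains $0$,
\begin{equation}\label{e:shell}
V_n\big(K_n\cap\{r\le|y|\le r'\}\big)\le\kappa_n(r')^n\,\Omega_n(r).
\end{equation}

\begin{prop}\label{p:profile}
\begin{enumerate}
\item[(i)] For $r>0$ and real $p>\Sigma(r)$, we have $\Omega_n(r)\le e^{np}$ w.o.p.
\item[(ii)] For $0<r\le x_*$ and $\eps>0$, there is a real $p\ge\Sigma(r)$ such that
\[V_n\big(K_n\cap\{r-\eps\le|y|\le r+\eps\}\big)\ge\kappa_nr^ne^{n(p-\eps)}\qquad\text{w.o.p.}\]
\item[(iii)] $\Sigma$ is finite on $(0,x_*)$.
\end{enumerate}
\end{prop}

\begin{proof}
The integrand in \eqref{e:free} equals $1$ when $ru\in K_n$. So (i) follows from \eqref{e:infp}.

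For (ii), fix $\eta\in(0,r)$ and take $\delta\le\eta$ from Lemma \ref{l:cover} applied with $\eta$. The set $K_n^\delta$ is convex and contains $0$. By Lemma \ref{l:soft}, its intersection with $\{r-\eta\le|y|\le r\}$ has volume at least $\frac12\kappa_nr^ne^{n(p-\eta)}$ w.o.p. One of the covering sets $(1+\eta)K_n-w$ contains at least a fraction $e^{-\eta n}$ of this volume. The map $y\mapsto(y+w)/(1+\eta)$ sends that part into $K_n$. It multiplies volume by at least $e^{-\eta n}$ and moves each point by at most $(1+r)\eta$. Taking $\eta$ small proves (ii).

Let $r<x_*$. Part (ii) at radius $x_*$ with $\eps=x_*-r$, together with \eqref{e:shell}, gives $\Omega_n(r)\ge e^{-Cn}$ w.o.p.\ for some $C$. Then (i) forces $\Sigma(r)\ge-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $0<\eps<1/10$. Proposition \ref{p:profile}(ii) with $r=x_*$ shows that w.o.p.\ $R_M(K_n)\ge x_*-\eps$. It also shows that $K'=K_n\cap B_n(2)$ has volume at least $\kappa_ne^{-Cn}$ w.o.p., for some $C$.

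Suppose that in addition $R_M(K_n)\ge x_*+5\eps$. Then $K_n$ contains a point $y$ with $|y|=x_*+5\eps<2$. The set $(1-\eps)y+\eps K'$ lies in $K'$, and its points have norm at least $x_*+\eps$. By \eqref{e:shell},
\[\Omega_n(x_*+\eps)\ge(\eps/2)^ne^{-Cn}.\]
But $\Sigma(x_*+\eps)=-\infty$ by Lemma \ref{l:var}, so by Proposition \ref{p:profile}(i) this inequality fails w.o.p. Hence $R_M(K_n)\to x_*$ exponentially. The threshold statement follows because $\ell_n\sim\sqrt{\pi/2}\,n^{3/2-\alpha}/\rho$.
\end{proof}

\subsection{Volume of the data sharing a code}

For the volume, the variational problem can be solved in closed form. Put
\[I=\int_\R\frac{\varphi(x)^2}{\Phi(x)}\,dx\approx0.9032,\qquad r_0=\frac1{\sqrt\pi\,I}\approx0.6247.\]

\begin{theorem}\label{t:vol}
For any intensities $\gamma_n>0$,
\[\frac{\gamma_n}n\,V_n(Z_{0,n})^{1/n}\to\frac{\sqrt{\pi/2}}I\approx1.388\qquad\text{exponentially.}\]
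If $U_n$ is a uniform point of $Z_{0,n}$, then $|U_n|/\ell_n\to r_0$ exponentially.
\end{theorem}

The proof amounts to maximizing $\V(r)=\ln r+\Sigma(r)$.

\begin{lemma}\label{l:rs}
For all $r>0$ we have $\V(r)\le\ln r-r/r_0+\frac12-\frac12\ln2$, with equality at $r=r_0$. In particular, $\V$ has its unique maximum at $r_0$, and $\V(r_0)=\ln(r_0/\sqrt{2e})$.
\end{lemma}

\begin{proof}
Let $h=\varphi/\Phi$, so that $h'=-h(x+h)\in(-1,0)$. We need the identities
\begin{equation}\label{e:ids}
-\int\Phi\ln\Phi=\int h^2\Phi=I,\qquad\int(h')^2\Phi=I/2.
\end{equation}
The first follows from two integrations by parts. For the second, integrating the derivatives of $xh\varphi$ and $h^2\varphi$ gives $\int(2x^2h+xh^2)\varphi=I$ and $\int(3xh^2+2h^3)\varphi=0$. The sum of these two equations is $2\int h(x+h)^2\varphi=I$.

For $m=\mathbf 1_{[1/2,1)}$ we have $S(m)=\frac12-\frac12\ln2$, while \eqref{e:fub} and \eqref{e:ids} give $A_\infty(m)=\sqrt\pi I=1/r_0$. This proves the inequality.

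For equality at $r_0$ we use Lemma \ref{l:mart}. Fix $t>0$ and let $u(s,x)=\partial_x\ln\Phi(x/\sqrt{1-s})$. On $[\frac12,1)$ solve
\[dX_s=u(s,X_s)\,ds-dW_s,\qquad X_{1/2}=t-W_{1/2}.\]
The drift is Lipschitz in $x$ on compact subintervals, so there is a strong solution. It is the Doob transform of Brownian motion conditioned to be positive at time $1$. Its transition density from $(\frac12,x)$ to $(s,x')$ is the heat kernel multiplied by $\Phi(x'/\sqrt{1-s})/\Phi(\sqrt2x)$. By \eqref{e:fub}, the law of $X_{1/2}$ integrated against $\mu(dt)$ has density $\sqrt{2\pi}\,\Phi(\sqrt2x)$. Consequently
\begin{equation}\label{e:dens}
\int\PP(X_s\in dx)\,\mu(dt)=\sqrt{2\pi}\,\Phi(x/\sqrt{1-s})\,dx,\qquad\tfrac12\le s<1.
\end{equation}

For these $s$ put $Y_s=W_s-t+X_s+(1-s)u(s,X_s)$. Since $u_s+\frac12u_{xx}+uu_x=0$, It\^o's formula gives
\[dY_s=-h'(X_s/\sqrt{1-s})\,dW_s,\qquad Y_{1/2}=h(\sqrt2X_{1/2})/\sqrt2.\]
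Thus $Y$ extends to a square integrable martingale on $[\frac12,1]$. Because $x+h(x)>0$, we have $Y_s\ge W_s-t$, and this persists at $s=1$. For $s<\frac12$ set $Y_s=\E[Y_{1/2}\mid\mathcal F_s]$, so that $dY_s=-\E[h'(\sqrt2X_{1/2})\mid\mathcal F_s]\,dW_s$. By \eqref{e:ids}, \eqref{e:dens} and Jensen's inequality,
\[r_0\Psi(\tfrac12)=\tfrac12,\qquad r_0\Psi'(s)=\sqrt{(1-s)/2}\ \text{ on }(\tfrac12,1),\qquad r_0\Psi'\le\tfrac12\ \text{ on }(0,\tfrac12).\]

Let $m\in\U$. As $1/D_m$ is nondecreasing, $\int_{[0,1/2]}r_0\,d\Psi/D_m\le\int_0^{1/2}ds/D_m$. On $(\frac12,1)$ we have $(1-r_0\Psi')/D_m\ge(1-r_0\Psi')/(1-s)$. Lemma \ref{l:mart} now gives
\[S(m)-r_0A_\infty(m)\ge-\frac12\int_0^{1/2}\frac{ds}{1-s}-\frac12\int_{1/2}^1\frac{ds}{\sqrt{2(1-s)}}=-\frac12\ln2-\frac12.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol}]
Let $E$ be a relatively closed interval in $(0,\infty)$, and let $p>\sup_E\V$ be real. We claim that
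\begin{equation}\label{e:upper}
V_n\big(K_n\cap\{|y|\in E\}\big)\le\kappa_ne^{np}\qquad\text{w.o.p.}
\end{equation}
By Theorem \ref{t:main} we may assume $K_n\subset B_n(2)$, and the ball $B_n(e^{p-1})$ contributes negligibly. What remains is covered by finitely many shells $r\le|y|\le e^\eps r$ with $r\in E$. For small $\eps$, the claim follows from \eqref{e:shell} and Proposition \ref{p:profile}(i).

Combine \eqref{e:upper} for $E=(0,\infty)$ with Proposition \ref{p:profile}(ii) at $r_0$ and Lemma \ref{l:rs}. This gives $(V_n(K_n)/\kappa_n)^{1/n}\to r_0/\sqrt{2e}$ exponentially. The first statement follows because $\ell_n\kappa_n^{1/n}\sim\pi\sqrt e\,n/\gamma_n$. Next apply \eqref{e:upper} to $(0,r_0-\eps]$ and to $[r_0+\eps,\infty)$. By Lemma \ref{l:rs}, w.o.p.\ these ranges carry an exponentially small fraction of the volume. This is the second statement.
\end{proof}

\subsection{Poisson data}

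Let the data be a stationary Poisson process $N_n$, independent of the hyperplanes, with Palm probability $\PP_n^0$. We use the scaling of \cite{BO}: the data have intensity $\lambda_n=n^{n(\alpha-1)}e^{n\lambda}$, and $\gamma_n\sim\rho n^\alpha$.

\begin{theorem}\label{t:poi}
Let $\rho_c=e^\lambda\sqrt{\pi/2}/I$. The following hold under $\PP_n^0$.
\begin{enumerate}
\item[(i)] If $\rho>\rho_c$, then w.o.p.\ the origin is the only data point in $Z_{0,n}$.
\item[(ii)] If $\rho<\rho_c$, then $\frac1n\ln N_n(Z_{0,n})\to\ln(\rho_c/\rho)$ exponentially.
\item[(iii)] If $\rho<\rho_c$, then $\ell_n^{-1}\max\{|x|:x\in N_n\cap Z_{0,n}\}\to r(\rho)$ exponentially, where
\[r(\rho)=\sup\{r:\V(r)>\V(r_0)-\ln(\rho_c/\rho)\}\in(r_0,x_*].\]
Moreover, $r(\rho)\to r_0$ as $\rho\uparrow\rho_c$, and $r(\rho)\to x_*$ as $\rho\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $(\lambda_n\ell_n^n\kappa_n)^{1/n}\to e^\lambda\pi\sqrt e/\rho=e^\theta$, where $\theta=\ln(\rho_c/\rho)-\V(r_0)$. Condition on the hyperplanes and let $E\subset K_n$. By Slivnyak's theorem, the number of data points in $\ell_nE$ other than the origin is Poisson with mean $e^{n(\theta+o(1))}V_n(E)/\kappa_n$. A Poisson variable with exponentially small mean vanishes w.o.p., and one with exponentially large mean is within a factor $2$ of its mean w.o.p. Taking $E=K_n$, parts (i) and (ii) follow from Theorem \ref{t:vol}.

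The function $\V$ is finite and continuous on $(0,x_*)$ and equals $-\infty$ beyond $x_*$. It is concave with unique maximum at $r_0$, so it decreases strictly to the right of $r_0$ as long as it is finite. This gives the stated properties of $r(\rho)$. If $r>r(\rho)$, then $\theta+\sup_{[r,\infty)}\V<0$. By \eqref{e:upper}, w.o.p.\ no data point of the cell then has norm at least $r\ell_n$. If $r_0\le r<r(\rho)$, then $\theta+\V(r)>0$. By Proposition \ref{p:profile}(ii), for each $\eps>0$ the cell then contains w.o.p.\ a data point of norm at least $(r-\eps)\ell_n$.
\end{proof}

\begin{rem}
Theorem 3.2 of \cite{BO} conditions on the presence of data in the cell and allows $\rho<e^\lambda\pi/\sqrt e$. For $\rho<\rho_c$ the conditioning has no effect, by (ii), and (iii) replaces its bounds by a limit. For $\rho>\rho_c$ a second data point is exponentially unlikely, and we do not study the law conditioned on that rare event.
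\end{rem}

\subsection{Bounds that avoid the perceptron formula}\label{s:indep}

Lemma \ref{l:cover} and older tools already give most of the numerical improvement. The upper bound below follows Stojnic's use of Gordon's inequality \cite{St}. The lower bound uses an iteration of the type introduced by Bolthausen \cite{Bo}.

\begin{prop}\label{p:indep}
Independently of Theorem \ref{t:perc}, for each $\eps>0$,
\[\lim_{n\to\infty}\PP\big(1.404\le R_M(Z_{0,n})/\ell_n\le\tfrac32+\eps\big)=1.\]
\end{prop}

\begin{proof}
Given $r$ and $T$, let $\tau\in\R^M$ list the numbers $t_i/r\le T$, and let $G$ have the corresponding rows $g_i$. We condition on $\tau$. Note that $M/n\to a=r\mu((0,T])$, and that the empirical law of $\tau$ tends to that of a uniform variable $\bar\tau$ on $(0,T]$.

Let $r>3/2$, and choose $T$ with $a\E(\xi-\bar\tau)_+^2>1$. By \eqref{e:gordon},
\[\E\min_{u\in S^{n-1}}\max_{\nu\in S_+^{M-1}}\ip\nu{Gu-\tau}\ge\E\max_{\nu\in S_+^{M-1}}\ip\nu{g'-\tau}-\sqrt n.\]
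The last maximum equals $|(g'-\tau)_+|$ whenever this is nonzero. By the law of large numbers and Gaussian concentration, the right side is at least $c\sqrt n$ for some $c>0$. By concentration again, the min-max is positive with probability tending to $1$. On that event $R_M(K_n)<r$.

Now let $r=1/0.712$, and take $F$ from the proof of Proposition \ref{p:num}. By \eqref{e:J},
\[\omega^2:=1-a\E F(\xi-\bar\tau)^2>0,\qquad\chi:=a\E F'(\xi-\bar\tau)^2<1.\]
Put $\bar G=G/\sqrt n$, $w^0=\mathbf 1$ and $z^0=\bar Gw^0$. With $F$ acting on coordinates, iterate
\[w^{k+1}=\omega\mathbf 1-\bar G^{\mathsf T}F(z^k-\tau)+b_kw^k,\qquad z^{k+1}=\bar Gw^{k+1}+F(z^k-\tau),\]
where $b_k=\frac1n\sum_iF'(z_i^k-\tau_i)$. The state evolution theorem \cite{BM,BMN} states that, for fixed $k$, in probability,
\[|w^k|^2/n\to\E\zeta_k^2,\qquad|z^{k+1}-z^k|^2/M\to\E(\zeta_{k+1}-\zeta_k)^2.\]
Here $(\zeta_k)$ is a centered Gaussian sequence independent of $\bar\tau$, with $\E\zeta_0^2=1$ and
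\[\E\zeta_{j+1}\zeta_{k+1}=\omega^2+a\E F(\zeta_j-\bar\tau)F(\zeta_k-\bar\tau).\]
All the variances equal $1$. Expanding in Hermite polynomials and using $1-x^j\le j(1-x)$ on $[-1,1]$, we get $\E(\zeta_{k+1}-\zeta_k)^2\le\chi\,\E(\zeta_k-\zeta_{k-1})^2$. These increments therefore tend to $0$.

Since $F(z)\ge z$, the vector $u=w^{k+1}/\sqrt n$ satisfies $Gu-\tau\le z^{k+1}-z^k$ in every coordinate. Its norm tends to $1$. It is independent of the remaining hyperplanes, so their contribution is bounded as in \eqref{e:far}. Given $\delta>0$, choose $T$ and then $k$ large. Then $ru\in K_n^\delta$ with probability tending to $1$. As $r>1.404$, Lemma \ref{l:cover} completes the proof.
\end{proof}

\section{Summary}

Take $\gamma_n\sim\rho n^\alpha$. At $\alpha=1$, the volume of the zero cell passes from exponentially large to exponentially small when $\rho$ crosses $\sqrt{\pi/2}/I$. The worst error falls below $\sqrt nR$ when $\rho$ crosses $\rho_*(R)$. At $\alpha=3/2$ it falls below $R$ at that same value of $\rho$. Table \ref{tab} compares the constants.

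\begin{table}[h]
\centering
\caption{Behavior in probability as $n\to\infty$.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Quantity&From \cite{BO}&This paper\\\hline
$R_M(Z_{0,n})/\ell_n$&in $[0.133,3.356]$&$x_*\in(1.404,1.491)$\\
$\gamma_nV_n(Z_{0,n})^{1/n}/n$&at most $\pi/\sqrt e\approx1.905$&$\sqrt{\pi/2}/I\approx1.388$\\
Poisson point identified&if $\rho>e^\lambda\pi/\sqrt e$&threshold at $\rho_c\approx1.388\,e^\lambda$\\
Farthest Poisson point$/\ell_n$&two-sided bounds&$r(\rho)$ for $\rho<\rho_c$
\end{tabular}
\end{table}

\section{Dimension Reduction}\label{s:red}

The two thresholds in \cite[Proposition 5.2]{BO} also merge into one.

\begin{prop}
Let $\mathcal L_n$ be a linear subspace of dimension $d_n\to\infty$, independent of the hyperplanes. Then, in probability,
\[\frac{\gamma_n}{d_n\sqrt n}\,R_M(Z_{0,n}\cap\mathcal L_n)\to x_*\sqrt{\frac\pi2}.\]
In particular, if $\gamma_n\sim\rho n^{\alpha-1}d_n$, the sharp threshold for distortion $n^{3/2-\alpha}R$ is $\rho_*(R)$.
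\end{prop}

\begin{proof}
The projections of the $g_i$ onto $\mathcal L_n$ are standard Gaussian vectors of $\mathcal L_n$. By \eqref{e:K}, the section $K_n\cap\mathcal L_n$ has the law of $(d_n/n)K_{d_n}$, up to an isometry. Now apply Theorem \ref{t:main}.
\end{proof}

\section{Comments}\label{s:comments}

\subsection{Reconstruction and source coding}

By Theorems \ref{t:main} and \ref{t:vol}, the worst consistent reconstruction has error about $x_*\ell_n$, while a uniform sample from the cell has error about $r_0\ell_n$. Sampling was suggested in \cite[Section 6.1]{BO} as a more efficient decoder. Its gain is exactly the factor $x_*/r_0$, which lies between $2.24$ and $2.39$.

For worst-case distortion $\sqrt nR$, the intensity proposed as a rate-distortion function in \cite[Section 6.2]{BO} is $nx_u\sqrt\pi/(R\sqrt2)$. The exact function is $n\rho_*(R)$, which is smaller by a factor greater than $2.2$. We do not treat the corresponding question for the typical cell or the behavior exactly at the thresholds, and we have no closed form for $x_*$.

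\subsection{Relation to the perceptron}

Maximizing the norm over a random polytope is the geometric form of the spherical perceptron with negative margin. Bounds and algorithms for that model appear in \cite{St,ES,MZZ}. A sharp feasibility threshold for the common margin $-1$ is proved in \cite{OAj}; see also \cite{AL}. That model has linearly many constraints with one fixed margin, so these results do not apply directly to \eqref{e:K}.

The zero cell is also, formally, the large-sample limit of the set of linear classifiers consistent with a teacher. The constant $r_0\approx0.625$ is known from replica calculations for a random consistent classifier \cite{SST}, and rigorous formulas at a finite ratio of samples to dimension are in \cite{BKMMZ}. The worst consistent classifier was studied by the replica method in \cite{EV}. The value $3/2$, obtained here from $m=0$, is the replica symmetric prediction. Proposition \ref{p:num} shows that it is not exact for the zero cell.

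\subsection{Isotropic versus axis-parallel hyperplanes}

For the Poisson Manhattan tessellation of the same intensity, $R_M$ is asymptotic to $\sqrt{7/2}\,n^{3/2}/\gamma_n$ \cite[Section 6.3]{BO}. The isotropic upper bound in \cite{BO} is more than twice this value. Theorem \ref{t:main} and Proposition \ref{p:num} settle the comparison the other way, since
\[x_*\sqrt{\pi/2}<1.869<\sqrt{7/2}.\]
In high dimension, the isotropic Poisson model therefore has the smaller worst error as well as the smaller mean volume.

\end{document}
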